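# NON-PERIODICITY OF F-JUMPING NUMBERS

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper concerns the behavior of the jumping numbers of test ideals under translation by integers. For multiplier ideals on a smooth complex variety, Ein, Lazarsfeld, Smith and Varolin [3, Proposition 1.12, Remark 1.14] proved that if $\xi$ is a jumping number of an ideal, then so is $\xi+1$. The same holds in characteristic $p>0$ for the F-jumping numbers of a principal ideal. For arbitrary ideals the question is recorded as open by Ajit [1, Question 9.15]. We show that the answer is negative in every characteristic, already for ideals of finite colength in two variables. When $p$ divides the denominator of $\xi$, we also determine exactly which sets of integer translates of $\xi$ can occur.

To be more precise, let $k$ be a perfect field of characteristic $p$, and let $\mathfrak a$ be a non-zero ideal in a polynomial ring over $k$. The test ideals $\tau(\mathfrak a^t)$ of Hara and Yoshida [5] decrease as $t$ grows. A number $\xi>0$ is an *F-jumping number* of $\mathfrak a$ if $\tau(\mathfrak a^{\xi})\neq\tau(\mathfrak a^{t})$ for all $t<\xi$. By a theorem of Blickle, Mustață and Smith [2], these numbers are rational and form a discrete set. We sort them by their classes modulo $\mathbf Z$.

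**Definition.** For $0<\lambda\le 1$, the *jumping pattern* of $\mathfrak a$ at $\lambda$ is
$$S(\mathfrak a,\lambda)=\{\,j\in\mathbf N \mid \lambda+j \text{ is an F-jumping number of }\mathfrak a\,\},$$
where $\mathbf N=\{0,1,2,\dots\}$.

In characteristic zero, every non-empty pattern has the form $\{j_0,j_0+1,\dots\}$. Our first result shows that in characteristic $p$ a pattern can stop after any prescribed number of steps.

**Theorem A.** *Let $q\geq 3$ be a power of $p$ and let $e\geq1$. In $k[x,y]$ put*
$$\mathfrak a=(x^{eq+1}+y^{eq+1})\cdot(x,y)+(x,y)^{eq+3},\qquad \lambda=\frac{eq+q+1}{q(eq+3)}.$$
*Then $S(\mathfrak a,\lambda)=\{0,1,\dots,e-1\}$. When $e=1$, the number $\lambda$ is the F-pure threshold of $\mathfrak a$.*

For instance, in characteristic $3$ the ideal $(x^4+y^4)(x,y)+(x,y)^6$ has F-pure threshold $7/18$, and $25/18$ is not one of its F-jumping numbers. Taking $e$ large shows that the implication from $\xi$ to $\xi+1$ cannot be rescued by assuming that $\xi$ exceeds a function of the dimension and the characteristic.

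Skoda's theorem does impose one restriction: a pattern is either finite or has finite complement. When $p$ divides the denominator of $\lambda$, there is no other.

**Theorem B.** *Let $\lambda\in(0,1)$ be a rational number whose denominator is divisible by $p$. A subset $S\subseteq\mathbf N$ equals $S(\mathfrak a,\lambda)$ for some non-zero ideal $\mathfrak a$ in some polynomial ring over $k$ if and only if $S$ is finite or cofinite. One can take $\mathfrak a$ to be homogeneous.*

The hypothesis on the denominator cannot be dropped.

**Proposition C.** *Let $\mathfrak a$ be a non-zero ideal in a polynomial ring in $n$ variables, and suppose that the denominator of $\lambda$ is prime to $p$. Then $S(\mathfrak a,\lambda)$ is either empty or contains every $j\geq n-1$.*

In particular, in two variables a counterexample must have $p$ in its denominator. We do not determine which cofinite patterns occur for denominators prime to $p$. Our ideals also depend on $p$, so they say nothing about the reductions of a fixed ideal modulo large primes.

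The closest earlier work is that of Mustață and Yoshida [8], who showed that several other formal properties of multiplier ideals fail for test ideals. From them we borrow the idea of encoding an ideal in a single polynomial whose coefficients are Frobenius powers of its generators. Test ideals of diagonal hypersurfaces, such as the one in Theorem A, were studied by Hernández [6].

Section 1 collects the facts we need and proves Proposition C. Theorem A is proved in §2, and Theorem B in §3.

## 1. Test Ideals and Formal Properties

Let $R=k[x_1,\dots,x_n]$. The letter $Q$ always denotes a power of $p$. Every $h\in R$ has a unique expression
$$h=\sum_{0\le\mu_i<Q}h_\mu^Q\,x^\mu ,$$
and we call the $h_\mu$ the *components* of $h$ at level $Q$. For an ideal $I$, the ideal $I^{[1/Q]}$ is generated by the components of any set of generators of $I$. Given non-zero ideals $\mathfrak a,\mathfrak b$ and numbers $s,t\ge0$, the ideals
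$$\big(\mathfrak a^{\lceil sQ\rceil}\mathfrak b^{\lceil tQ\rceil}\big)^{[1/Q]}$$
increase with $Q$. Their stable value is $\tau(\mathfrak a^s\mathfrak b^t)$.

We use the following standard facts. For the first three, see [2, §§2–3] and [4, §4].

**(T1)** One has $\tau(\mathfrak a^{t+\varepsilon})=\tau(\mathfrak a^t)$ for small $\varepsilon>0$, and $\tau((\mathfrak a^m)^t)=\tau(\mathfrak a^{mt})$. For $0\ne f\in R$, one has $\tau(f^{s+1}\mathfrak b^t)=f\cdot\tau(f^s\mathfrak b^t)$.

**(T2)** If $\xi$ is an F-jumping number of $\mathfrak a$, then so is $p\xi$.

**(T3)** (Skoda's theorem.) If $t\geq n$, then $\tau(\mathfrak a^t)=\mathfrak a\cdot\tau(\mathfrak a^{t-1})$.

**(T4)** Suppose that $\mathfrak a,\mathfrak b$ are monomial ideals with Newton polyhedra $P(\mathfrak a),P(\mathfrak b)$, and that $s,t$ are rational. Then $\tau(\mathfrak a^s\mathfrak b^t)$ is spanned by the monomials $x^v$ with
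$$v+(1,\dots,1)\in\operatorname{interior}\big(sP(\mathfrak a)+tP(\mathfrak b)\big).$$
This is [5, Theorem 4.8] applied to a product of powers of $\mathfrak a$ and $\mathfrak b$. It is the analogue of Howald's formula [7].

**Lemma 1.1.** *If $S(\mathfrak a,\lambda)$ is infinite, then it contains every $j\geq n-1$.*

*Proof.* By (T3), if $\xi>n$ is an F-jumping number then so is $\xi-1$. Hence whenever the pattern contains an integer $j\geq n$, it contains $j-1$. □

*Proof of Proposition C.* Suppose that $\xi=\lambda+j$ is an F-jumping number. Since its denominator is prime to $p$, we have $p^m\xi-\xi\in\mathbf Z$ for infinitely many $m$. By (T2) the pattern is infinite, and Lemma 1.1 applies. □

The next lemma lets us take unions of patterns.

**Lemma 1.2.** *Let $\mathfrak a$ and $\mathfrak b$ be non-zero ideals in polynomial rings $R$ and $R'$ in disjoint sets of variables, and form $\mathfrak{ab}\subseteq R\otimes_kR'$. Then*
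$$S(\mathfrak{ab},\lambda)=S(\mathfrak a,\lambda)\cup S(\mathfrak b,\lambda).$$

*Proof.* For $g\in R$ and $h\in R'$, the components of $gh$ are the products of a component of $g$ with a component of $h$. Therefore
$$\tau((\mathfrak{ab})^t)=\tau(\mathfrak a^t)\otimes_k\tau(\mathfrak b^t).$$
Both factors are non-zero and decrease with $t$. So the tensor product drops exactly when one of them does. □

**Example 1.3** (Final segments). By (T4), the F-jumping numbers of $(z_0^p,z_1,\dots,z_j)$ are the sums $u_0/p+u_1+\dots+u_j$ with all $u_i$ positive integers. Its pattern at $1/p$ is therefore $\{j,j+1,\dots\}$. The pattern of the principal ideal $(z_0)$ at $1/p$ is empty. □

## 2. Ideals in Two Variables

In this section we prove Theorem A. Put
$$R=k[x,y],\qquad \mathfrak m=(x,y),\qquad d=eq+1,\qquad f=x^d+y^d,$$
so that $\mathfrak a=f\mathfrak m+\mathfrak m^{d+2}$. A subscript $\delta$ denotes the part of degree $\delta$.

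The idea is that the jump of $\tau(f^s)$ at $s=1/q$ is visible only in a bounded range of degrees. This jump is inherited by $\mathfrak a$. However, each unit added to the exponent of $\mathfrak a$ brings a further factor of $\mathfrak m$, which removes one more degree from that range.

**Lemma 2.1.** *One has $\tau(f^{1/q})=(x^e,y^e)$, while $\tau(f^s)=\mathfrak m^{e-1}$ for $e/d\le s<1/q$.*

*Proof.* At level $qQ$, the non-zero components of $f^Q=(x^e)^{qQ}x^Q+(y^e)^{qQ}y^Q$ are $x^e$ and $y^e$. This gives the first statement.

Now let $e/d\le s<1/q$. Since $f\in\mathfrak m^d$, we have $\tau(f^s)\subseteq\tau(\mathfrak m^e)=\mathfrak m^{e-1}$. In the other direction,
$$\tau(f^s)\supseteq(f^{Q-1})^{[1/qQ]}\qquad\text{for }Q\gg0,$$
and
$$f^{Q-1}=\sum_{i=0}^{Q-1}(-1)^i\,x^{di}y^{d(Q-1-i)}.$$
Because $d$ is prime to $p$, the exponents $di$ are distinct modulo $qQ$. Hence $\tau(f^s)$ contains each of the monomials
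$$x^{\lfloor di/qQ\rfloor}\,y^{\lfloor d(Q-1-i)/qQ\rfloor}.\tag{1}$$
Let $a,b\geq 0$ with $a+b=e-1$. As $Q\to\infty$, choose $i$ so that $di/qQ\to a+\frac23$. Then
$$\frac{d(Q-1-i)}{qQ}\longrightarrow b+\frac13+\frac1q,$$
which lies strictly between $b$ and $b+1$. So for large $Q$ the monomial (1) is $x^ay^b$. □

The test ideals of $\mathfrak a$ can be read off degree by degree from those of $f$.

**Lemma 2.2.** *Let $t>0$ and $\delta\in\mathbf N$. If $\delta+2\le(d+1)t$, then $\tau(\mathfrak a^t)_\delta=0$. Otherwise*
$$\tau(\mathfrak a^t)_\delta=\tau(f^s)_\delta,\qquad\text{where}\quad s=\max\{0,\ (d+2)t-\delta-2\}.$$

*Proof.* Let $T_Q(h)=h_{(Q-1,Q-1)}$ be the top component of $h$ at level $Q$. Then $I^{[1/Q]}=T_Q(I)$ for every ideal $I$. If $I$ is homogeneous, it follows that
$$\big(I^{[1/Q]}\big)_\delta=T_Q(I_D),\qquad D=Q(\delta+2)-2.\tag{2}$$Put $N=\lceil tQ\rceil$. Then
$$\mathfrak a^N=\sum_{i=0}^N f^i\,\mathfrak m^{\,i+(d+2)(N-i)}.$$
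The $i$-th summand is spanned by the homogeneous multiples of $f^i$ of degree at least $(d+2)N-i$.

If $\delta+2\le(d+1)t$, then $D<(d+1)N$, and so $(\mathfrak a^N)_D=0$. Otherwise $D\geq(d+1)N$ for $Q\gg0$, and
$$(\mathfrak a^N)_D=(f^{i_0})_D,\qquad i_0=\max\{0,\ (d+2)N-D\}.$$
Here $sQ\le i_0\le sQ+d+4$. Consequently, for any fixed $\varepsilon>0$ and all $Q\gg0$,
$$\tau(f^{s+\varepsilon})\subseteq(f^{i_0})^{[1/Q]}\subseteq\tau(f^s).$$
The lemma follows from (T1) and (2). □

*Proof of Theorem A.* The number $\lambda$ lies in $(0,1)$ and satisfies
$$(d+2)\lambda=e+1+\frac1q,\qquad \lambda-\frac1q=\frac{q-2}{q(d+2)}\in(0,1).$$
Fix $j\in\mathbf N$ and put $t=\lambda+j$. Then
$$(d+1)t=(d+1)j+e+1-\Big(\lambda-\frac1q\Big)$$
is not an integer. So for small $\varepsilon>0$, Lemma 2.2 shows that $\tau(\mathfrak a^t)$ and $\tau(\mathfrak a^{t-\varepsilon})$ both vanish in degrees below $(d+1)j+e-1$. In the remaining degrees
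$$\delta=(d+1)j+e-1+h\qquad(h\geq0),$$
the second case of that lemma applies to both ideals. We have
$$(d+2)t-\delta-2=j-h+\frac1q.$$

If $h>j$, then both ideals contain $R_\delta$. If $0\le h\le j$, then (T1) and Lemma 2.1 give
$$\tau(\mathfrak a^t)_\delta=f^{j-h}\cdot(x^e,y^e)_\nu,\qquad
\tau(\mathfrak a^{t-\varepsilon})_\delta=f^{j-h}\cdot R_\nu,$$
where
$$\nu=\delta-d(j-h)=e-1+j+(d+1)h.$$
These two spaces differ if and only if $\nu\le2e-2$. That happens for some $h$ if and only if it happens for $h=0$, that is, if and only if $j\le e-1$.

Finally, take $e=1$ and $j=h=0$. The computation shows that $1\in\tau(\mathfrak a^{\lambda-\varepsilon})$ and $1\notin\tau(\mathfrak a^\lambda)$. Thus $\lambda$ is the F-pure threshold. □

**Remark 2.3** (Local rings). The test ideals of $\mathfrak a$ are trivial away from the origin. Since test ideals commute with localization and completion [2], Theorem A holds equally in $k[x,y]_{(x,y)}$ and in $k[[x,y]]$. □

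**Remark 2.4** (Colon ideals). In characteristic zero, the persistence of jumping numbers reflects the identity $(\mathcal J(\mathfrak a^{t+1}):\mathfrak a)=\mathcal J(\mathfrak a^t)$. For test ideals in two variables, this identity can fail at arbitrarily large exponents. Indeed, for $\xi=\lambda+e-1$ and small $\varepsilon>0$,
$$\mathfrak a\cdot\tau(\mathfrak a^{\xi-\varepsilon})\subseteq\tau(\mathfrak a^{\xi+1-\varepsilon})=\tau(\mathfrak a^{\xi+1}).$$
So $(\tau(\mathfrak a^{\xi+1}):\mathfrak a)$ contains $\tau(\mathfrak a^{\xi-\varepsilon})$, which strictly contains $\tau(\mathfrak a^\xi)$. □

## 3. Prescribed Jumping Patterns

This section proves Theorem B. The essential case is that of a pattern with one element.

**Theorem 3.1.** *For every $j\in\mathbf N$ there is a homogeneous ideal $\mathfrak a_j$ in a polynomial ring over $k$ with $S(\mathfrak a_j,1/p)=\{j\}$.*

We first explain how this implies the general statement.

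*Proof of Theorem B.* The condition is necessary by Lemma 1.1. For $\lambda=1/p$ it is sufficient by Theorem 3.1, Example 1.3 and Lemma 1.2. Indeed, a finite or cofinite set is a union of finitely many singletons and at most one final segment.

In general write $\lambda=u/v$ in lowest terms, with $p\mid v$. Choose a positive integer $u'$ with $uu'\equiv1\pmod p$, and put $m=u'v/p$. Then $m\lambda=m_0+1/p$ for some $m_0\in\mathbf N$. By (T1), every non-zero ideal $\mathfrak c$ satisfies
$$S(\mathfrak c^m,\lambda)=\{\,j\in\mathbf N\mid m_0+mj\in S(\mathfrak c,1/p)\,\}.$$
If $S$ is finite, choose $\mathfrak c$ whose pattern at $1/p$ is $m_0+mS$. If $S$ is cofinite, choose $\mathfrak c$ whose pattern at $1/p$ is the complement of $m_0+m(\mathbf N\smallsetminus S)$. In either case $S(\mathfrak c^m,\lambda)=S$. □

To prove Theorem 3.1 we turn it into a question about monomial ideals. Fix positive integers $e$ and $r$, and put
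$$A=k[y_1,y_2,w_1,\dots,w_r],\qquad R=A[x_1,x_2],$$
$$\mathfrak g=(y_1^e,y_2^e)\subseteq A,\qquad f=x_1y_1^{pe}+x_2y_2^{pe}\in R.$$
The polynomial $f$ encodes $\mathfrak g$ in the manner of [8, §4].

**Lemma 3.2.** *Let $\mathfrak b\subseteq A$ be a non-zero ideal, and let $t=i+1/p$ with $i\in\mathbf N$. Assume that*
$$\tau(\mathfrak g^{1-p\varepsilon}\mathfrak b^{t-\varepsilon})=\tau(\mathfrak g\,\mathfrak b^t)\quad\text{for all small rational }\varepsilon>0.\tag{3}$$
*Then $t$ is an F-jumping number of $f\mathfrak bR$ if and only if*
$$\mathfrak g\cdot\tau(\mathfrak b^t)\neq\tau(\mathfrak g\,\mathfrak b^t).$$

*Proof.* By (T1) we may remove a factor $f^i$. So the task is to compare $\tau(f^{1/p}\mathfrak b^t)$ with $\tau(f^{1/p-\varepsilon}\mathfrak b^{t-\varepsilon})$.

We have
$$f^Q=x_1^Q(y_1^e)^{pQ}+x_2^Q(y_2^e)^{pQ}.$$
For $h\in A$, the non-zero components of $f^Qh$ at level $pQ$ are therefore the non-zero components of $h$ multiplied by $y_1^e$ or by $y_2^e$. Hence
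$$\tau(f^{1/p}\mathfrak b^t)=\mathfrak g\cdot\tau(\mathfrak b^t)R.\tag{4}$$

Next,
$$f^{Q-1}=\sum_{l=0}^{Q-1}(-1)^l\,x_1^lx_2^{Q-1-l}\big(y_1^{el}y_2^{e(Q-1-l)}\big)^p.$$
The monomials in $x_1,x_2$ that appear here are distinct, and their exponents are less than $pQ$. So for $Q\gg0$,
$$\begin{aligned}
\tau(f^{1/p-\varepsilon}\mathfrak b^{t-\varepsilon})
&\supseteq\big(f^{Q-1}\mathfrak b^{\lceil tpQ\rceil}R\big)^{[1/pQ]}\\
&=\big((\mathfrak g^{Q-1})^{[p]}\,\mathfrak b^{\lceil tpQ\rceil}\big)^{[1/pQ]}R\\
&\supseteq\big((\mathfrak g^{Q}\mathfrak b^{\lceil tQ\rceil})^{[p]}\big)^{[1/pQ]}R\\
&=\big(\mathfrak g^{Q}\mathfrak b^{\lceil tQ\rceil}\big)^{[1/Q]}R\;=\;\tau(\mathfrak g\,\mathfrak b^t)R.
\end{aligned}$$
On the other hand $f\in\mathfrak g^pR$, and therefore
$$\tau(f^{1/p-\varepsilon}\mathfrak b^{t-\varepsilon})\subseteq\tau(\mathfrak g^{1-p\varepsilon}\mathfrak b^{t-\varepsilon})R.$$
By (3), the left side equals $\tau(\mathfrak g\,\mathfrak b^t)R$. Comparing with (4) proves the lemma. □

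It remains to find $\mathfrak b$ for which the two ideals in Lemma 3.2 differ at exactly one value of $i$. Write $\mathfrak y=(y_1,y_2)$ and $\mathfrak w=(w_1,\dots,w_r)$. We rely on the elementary fact that for $\ell\geq0$,
$$\mathfrak g\cdot\mathfrak y^{\ell}=\mathfrak y^{\ell+e}\quad\Longleftrightarrow\quad\ell\geq e-1.\tag{5}$$
We will arrange that the relevant exponent $\ell$, as a function of $i$, has a strict minimum at $i=j$.

*Proof of Theorem 3.1.* Define
$$c=p+1,\qquad a=pj+1,\qquad M=2apc+1,$$
$$r=cj+2,\qquad e=(2p-1)j+3.$$
Note that $c$, $a$ and $M$ are prime to $p$. Put
$$\mathfrak b=(y_1y_2)^{apc}\,\mathfrak y\,\mathfrak w^{c}+\mathfrak y^{M}\mathfrak w^{c^2},\qquad \mathfrak a_j=f\mathfrak bR.$$

We first find the Newton polyhedra. Denote by $u_1,u_2$ the coordinates corresponding to $y_1,y_2$, and by $\sigma$ the sum of the coordinates corresponding to $w_1,\dots,w_r$. Let $\theta\geq0$ and $t>0$. Take convex combinations of the polyhedra of the two summands of $\mathfrak b$, with weights $\rho$ and $1-\rho$. This shows that $\theta P(\mathfrak g)+tP(\mathfrak b)$ is the union, over $0\le\rho\le1$, of the subsets of the first orthant given by
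$$u_1,u_2\geq\rho\,apc\,t,\qquad u_1+u_2\geq Mt+\theta e,\qquad \sigma\geq(c^2-\rho\,pc)\,t.$$
Eliminating $\rho$, and using $c^2-pc=c$, we find that it is cut out in the first orthant by
$$\sigma\geq ct,\qquad u_1+u_2\geq Mt+\theta e,\qquad u_l+a\sigma\geq ac^2t\quad(l=1,2).\tag{6}$$

Now take $t=i+1/p$. None of $ct$, $Mt$, $ac^2t$ is an integer. So the lattice points satisfying (6) strictly do not change when $(\theta,t)=(1,t)$ is replaced by $(1-p\varepsilon,t-\varepsilon)$ for small $\varepsilon$. By (T4), hypothesis (3) holds.

The ideals $\tau(\mathfrak b^t)$ and $\tau(\mathfrak g\,\mathfrak b^t)$ are direct sums, over the monomials $w^\omega$, of pieces of the form $I_\omega\cdot w^\omega$ with $I_\omega$ an ideal of $k[y_1,y_2]$. Put $\sigma=|\omega|+r$. By (T4) and (6), both pieces vanish unless $\sigma>ct$. If $\sigma>ct$, set
$$\varphi=\max\{0,\ \lfloor ac^2t\rfloor-a\sigma\},\qquad \ell=\lfloor Mt\rfloor-1-2\varphi.$$
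We will see in a moment that $\ell\geq0$. The two coefficient ideals are then
$$(y_1y_2)^{\varphi}\,\mathfrak y^{\ell}\qquad\text{and}\qquad(y_1y_2)^{\varphi}\,\mathfrak y^{\ell+e}.\tag{7}$$

The exponent $\ell$ is non-decreasing in $\sigma$. Since $ct=ci+1+1/p$, the least value of $\sigma$ that occurs is
$$\sigma_i=\max\{r,\ ci+2\}=c\cdot\max\{i,j\}+2.$$
Let $\ell_i$ be the corresponding value of $\ell$. From
$$\lfloor Mt\rfloor=Mi+2ac,\qquad \lfloor ac^2t\rfloor=ac^2i+a(p+2)+j$$
one computes
$$\ell_i=\min\Big\{\,Mi+2ac-1,\ \ e-2+(i-j)+2ac\cdot\max\{0,j-i\}\,\Big\}.$$
The first entry is at least $e-1$, because
$$2ac-1=2p(p+1)j+2p+1.$$
The second entry equals $e-2$ when $i=j$, and is at least $e-1$ when $i\neq j$. Thus
$$\ell_j=e-2\geq1,\qquad \ell_i\geq e-1\quad\text{for }i\neq j.$$
By (5) and (7), we conclude that $\mathfrak g\cdot\tau(\mathfrak b^t)\neq\tau(\mathfrak g\,\mathfrak b^t)$ precisely when $i=j$. Lemma 3.2 now gives $S(\mathfrak a_j,1/p)=\{j\}$. □

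**Remark 3.3** (The number of variables). The ideal $\mathfrak a_j$ involves $(p+1)j+6$ variables. For fixed $p$ this is the right order of growth in $j$. By the proof of Lemma 1.1, an ideal with pattern $\{j\}$ needs at least $j+1$ variables. □
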